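\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[The $\epsilon$-removal problem for restriction modulo $N$]{On the $\epsilon$-removal problem for Fourier restriction modulo $N$ and the sharp $p$-adic Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, all exponents for which the Fourier extension operator of the paraboloid over $\Z/N$ is bounded uniformly in $N$. At the Stein--Tomas exponent $q_0$, its norm has exact order $(N/\varphi(N))^{1/q_0}$. Both results come from finding the best constant in the Strichartz inequality over $\Q_p$, in every dimension and for all sufficiently large $p$.
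\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Let $d\geq1$, and let $Q(x)=x^TAx$, where $A$ is a nonsingular symmetric $d\times d$ integer matrix. For $f:(\Z/N)^d\to\C$, the extension operator of the paraboloid is
\begin{equation*}
E_Nf(\xi,t)=\frac{1}{N^d}\sum_{x\in(\Z/N)^d}f(x)e^{2\pi i(\xi\cdot x+tQ(x))/N},\qquad (\xi,t)\in(\Z/N)^{d+1}.
\end{equation*}
Let $C_{s,q}(N)$ be its norm from $L^s$ to $\ell^q$, with normalized counting measure on the domain and counting measure on the target. Write $s'$ for the exponent dual to $s$, and
\begin{equation*}
q_0=\frac{2(d+2)}{d}
\end{equation*}
for the Stein--Tomas exponent.

Hickman and Wright \cite{HW} developed restriction theory over $\Z/N$ and found that it follows the Euclidean theory closely. For $Q(x)=x\cdot x$, they proved the Stein--Tomas estimate $C_{2,q_0}(N)\ll_\epsilon N^\epsilon$, and they formulated a restriction conjecture with the same loss. See \cite{KN} for later work on the parabola. In Euclidean space, a loss of this kind can be removed by an arbitrarily small change of the exponents \cite{Tao}. Over $\Z/N$ there is an additional difficulty, because each prime factor of $N$ contributes a constant, and these constants multiply.

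In this paper, we decide exactly when the factor $N^\epsilon$ can be removed.

\begin{thm}\label{main}
Let $1\leq s\leq\infty$ and $1\leq q<\infty$. Then $\sup_N C_{s,q}(N)<\infty$ if and only if
\begin{equation*}
q>q_0\quad\text{and}\quad q\geq\frac{d+2}{d}s'.
\end{equation*}
\end{thm}

\begin{rem}
The necessity of these conditions follows from the usual examples. The content of Theorem \ref{main} is their sufficiency, which includes the scaling line $q=(d+2)s'/d$ for $s<2$.
\end{rem}

The second theorem gives the true size of the loss in the Stein--Tomas estimate, for every modulus.

\begin{thm}\label{endpoint}
Let $2\leq s\leq\infty$. For all $N\geq1$, we have
\begin{equation*}
C_{s,q_0}(N)\asymp\left(\frac{N}{\varphi(N)}\right)^{1/q_0},
\end{equation*}
with implied constants depending only on $Q$. In particular, $C_{s,q_0}(N)\ll(\log\log N)^{1/q_0}$ for $N\geq3$, and this order is attained for infinitely many $N$.
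\end{thm}

The table summarizes the situation for $s=2$ and $Q(x)=x\cdot x$.

\renewcommand{\arraystretch}{1.6}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Exponent & Stein--Tomas estimate of \cite{HW} & Order of $C_{2,q}(N)$\\
\hline
$q>q_0$ & $O_\epsilon(N^\epsilon)$ & $1$\\
\hline
$q=q_0$ & $O_\epsilon(N^\epsilon)$ & $(N/\varphi(N))^{1/q_0}$\\
\hline
\end{tabular}
\end{center}

Both theorems rest on a sharp inequality over $\Q_p$. Let $\chi$ be the standard additive character of $\Q_p$, and put
\begin{equation*}
Uf(\xi,t)=U_tf(\xi)=\int_{\Q_p^d}f(x)\chi(\xi\cdot x+tQ(x))\,dx.
\end{equation*}

\begin{thm}\label{local}
Let $1<s\leq2$ and $q=(d+2)s'/d$. If $p$ is sufficiently large in terms of $Q$ and $s$, then
\begin{equation*}
\norm{Uf}_{L^q(\Q_p^{d+1})}^q\leq S_p(q)\norm{f}_{L^s(\Q_p^d)}^q,\qquad S_p(q)=1+\frac{1-1/p}{p^{dq/2-d-1}-1},
\end{equation*}
and equality holds for $f=1_{\Z_p^d}$. In particular, the best constant in the Strichartz inequality $L^2\to L^{q_0}$ is $(1+1/p)^{1/q_0}$.
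\end{thm}

The function $1_{\Z_p^d}$ plays the role of the Gaussian. Over $\R$, Foschi \cite{Foschi} and Hundertmark and Zharnitsky \cite{HZ} proved that Gaussians maximize the Strichartz inequality when $d=1,2$, where $q_0$ is an even integer, and the same was conjectured for all $d$. Gon\c{c}alves and Negro \cite{GN} proved that Gaussians are always local maximizers. Thus the case $s=2$ of Theorem \ref{local} establishes the $p$-adic form of this conjecture in each dimension, for large $p$. For $1<s<2$ the real analogue is false, by a theorem of Christ and Quilodr\'an \cite{CQ}. Over finite fields, Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO} found the sharp $L^2\to L^4$ constants for $d=1,2$.

\subsection{Sketch of the proofs}

For $s\leq q$, the quantity $C_{s,q}(N)$ is multiplicative in $N$. It is therefore bounded as soon as the local constants are $1+O(p^{-1-\eta})$ for some $\eta>0$. Lim \cite[Section 3]{Lim} used this reduction, together with a splitting of near-extremizers into a constant and a part of mean zero, to prove uniform restriction estimates for the squares in $\Z/N$. The near-sharp bound needed there comes from expanding a fourth power. For $d\geq3$ our critical exponent lies strictly between $2$ and $4$, so there is no such expansion.

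We first run the $TT^*$ argument of Ginibre and Velo \cite{GV}, and show that each step loses only a factor $1+o(1)$ as $p\to\infty$. A near-extremizer must then nearly attain equality in the Hausdorff--Young inequality. By a theorem of Eisner and Tao \cite{ET}, it is close to a function $\phi$ such that every $U_t\phi$ has constant modulus on its support. We call such functions flat.

For flat functions, the uncertainty principle reduces Theorem \ref{local} to an elementary inequality in the variable $t$. Every flat function is also a critical point of the ratio $\norm{Uf}_q/\norm{f}_s$, and a second-order estimate shows that the nearly extremal ones are local maxima. This two-step scheme is familiar from the work of Bianchi and Egnell \cite{BE}.

\subsection{Future directions}

Our argument does not find the best constant over $\Q_p$ for small $p$, and it gives no information over $\R$. It would be interesting to know whether Theorem \ref{local} holds for every $p\nmid 2\det A$.

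We also do not address the restriction conjecture of \cite{HW} for $q<q_0$. In that range, Proposition \ref{examples} shows that the loss exceeds every power of $\log N$ for infinitely many $N$, and one can ask for its true size.

\subsection{Road map}

Section \ref{sec: prelim} collects the standard facts we need. Section \ref{sec: two} proves two inequalities for functions of one $p$-adic variable. We describe the near-extremizers in Section \ref{sec: near} and prove Theorem \ref{local} in Section \ref{sec: sharp}. The upper bounds in Theorems \ref{main} and \ref{endpoint} are deduced in Section \ref{sec: moduli}, and the lower bounds in Section \ref{sec: examples}. Appendix \ref{appendix} derives the stability of the Hausdorff--Young inequality from \cite{ET}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Gauss sums over $\Q_p$}

Haar measure is normalized so that $\Z_p$ has measure $1$. The radius of a ball $D\subseteq\Q_p$ then equals its measure $|D|$. A \emph{test function} is a locally constant function with compact support. By density, it is enough to prove Theorem \ref{local} for test functions. We write $\widehat g(\xi)=\int g(x)\chi(\xi\cdot x)\,dx$. Each $U_t$ is unitary on $L^2(\Q_p^d)$ and preserves test functions. Call $p$ \emph{good} if $p\nmid 2\det A$.

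The operator $V_\tau=U_{t+\tau}U_t^{-1}$ does not depend on $t$. For $\tau\neq0$, put $\psi_\tau(\xi)=\chi(-\xi^TA^{-1}\xi/(4\tau))$. By Weil's formula for the Fourier transform of a quadratic character \cite{Weil}, $V_\tau$ is convolution with $\gamma|\det(2\tau A)|^{-1/2}\psi_\tau$, where $|\gamma|=1$. Expanding the quadratic form gives
\begin{equation}\label{weil}
V_\tau g(\xi)=\gamma|\det(2\tau A)|^{-1/2}\psi_\tau(\xi)\,\widehat{\psi_\tau g}\big((2\tau A)^{-1}\xi\big).
\end{equation}
For good $p$ and $2\leq r\leq\infty$, the Hausdorff--Young inequality now yields
\begin{equation}\label{dispersive}
\norm{V_\tau g}_r=|\tau|^{-d(1/2-1/r)}\norm{\widehat{\psi_\tau g}}_r\leq|\tau|^{-d(1/2-1/r)}\norm{g}_{r'}.
\end{equation}
For the remaining primes, the same bound holds up to a constant depending on $Q$.

\begin{defn}
A nonzero test function $\phi$ is \emph{flat} if $|\phi|$ and each of the functions $|U_t\phi|$, $t\in\Q_p$, take exactly one nonzero value.
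\end{defn}

\begin{lem}\label{flat examples}
Suppose that for some $t$, the function $U_t\phi$ is a nonzero multiple of $\chi(P(x))1_{x_0+H}(x)$, where $P$ is a polynomial of degree at most $2$ and $H$ is a compact open subgroup of $\Q_p^d$. Then $\phi$ is flat.
\end{lem}

\begin{proof}
By \eqref{weil} and the definition of $U_t$, it suffices to show that $|\widehat g|$ takes only one nonzero value whenever $g=\chi(P)1_{x_0+H}$. We may assume $x_0=0$ and $P(0)=0$. Write $P(x+h)=P(x)+P(h)+B(x,h)$ with $B$ bilinear, and let $H_0$ be the group of $h\in H$ such that $\chi(B(x,h))=1$ for all $x\in H$. Then
\begin{equation*}
|\widehat g(\xi)|^2=|H|\int_{H_0}\chi(P(h)+\xi\cdot h)\,dh.
\end{equation*}
The integrand is a character of $H_0$, so this is $0$ or $|H||H_0|$.
\end{proof}

\subsection{Near equality in classical inequalities}

We use three facts about Lebesgue spaces. All of them are uniform in the underlying measure space.

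\begin{enumerate}
\item[(F1)] For $1\leq a,b<\infty$, the Mazur map $g\mapsto|g|^{a/b}\sgn g$ is uniformly continuous from the unit sphere of $L^a$ to that of $L^b$ \cite[Chapter 9]{BL}.
\item[(F2)] Let $1<a<\infty$. If $\norm{g}_a=\norm{h}_{a'}=1$ and $|\langle g,h\rangle|\geq1-o(1)$, then $g$ is within $o(1)$ in $L^a$ of a unimodular multiple of $|h|^{a'-1}\sgn h$. This follows from uniform convexity.
\item[(F3)] For $1<s\leq2$, we have $\norm{g+h}_s^2+\norm{g-h}_s^2\geq2\norm{g}_s^2+2(s-1)\norm{h}_s^2$ \cite{BCL}.
\end{enumerate}

The next statement is deduced from \cite{ET} in Appendix \ref{appendix}.

\begin{prop}\label{HY}
Let $2<q<\infty$ and $\epsilon>0$. There is $\delta>0$, independent of $p$, with the following property. If $g$ is a test function on $\Q_p^d$ with $\norm{g}_{q'}=1$ and $\norm{\widehat g}_q\geq1-\delta$, then $\norm{g-g_0}_{q'}\leq\epsilon$ for some function
\begin{equation*}
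g_0(x)=c\,\chi(\xi_0\cdot x)1_{x_0+H}(x),\qquad\norm{g_0}_{q'}=1,
\end{equation*}
where $H$ is a compact open subgroup.
\end{prop}

\subsection{Other notation}

Implied constants may depend on $Q$ and on the exponents, but never on $p$ or $N$. A statement containing $o(1)$ refers to a sequence of primes tending to infinity and a corresponding sequence of functions, with $Q$ and the exponents fixed. In such statements we assume that $p$ is good. We put $\sgn z=z/|z|$ for $z\neq0$, and $\sgn0=0$.

For $1<s\leq2$, let $A_s(p)$ be the norm of $U$ from $L^s$ to $L^q$, where $q=(d+2)s'/d$. Since $U$ is a contraction from $L^1$ to $L^\infty$, interpolation gives
\begin{equation}\label{interpolation}
A_s(p)\leq A_2(p)^{2/s'}.
\end{equation}

\section{Two Inequalities on $\Q_p$}\label{sec: two}

The first lemma is a Hardy--Littlewood--Sobolev inequality with constant $1+o(1)$, together with a description of the cases of near equality.

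\begin{lem}\label{HLS}
Fix $0<\alpha<1$ and put $\beta=1-\alpha/2$. For a probability density $w$ on $\Q_p$, let
\begin{equation*}
\mathcal B(w)=\iint\frac{w(t)^\beta w(u)^\beta}{|t-u|^\alpha}\,dt\,du.
\end{equation*}
Then $\mathcal B(w)\ll1$ and $\mathcal B(w)\leq1+o(1)$. If $\mathcal B(w)\geq1-o(1)$, then there is a ball $D$ such that $\norm{w-|D|^{-1}1_D}_1=o(1)$.
\end{lem}

\begin{proof}
For a ball $D$, put $y(D)=|D|^{\beta-1}\int_Dw^\beta$, and let $y_*=\sup_Dy(D)$. H\"older's inequality gives $y_*\leq1$. Any two distinct points $t,u$ lie in a ball of radius $|t-u|$, so
\begin{equation*}
\mathcal B(w)\leq\sum_Dy(D)^2,
\end{equation*}
where the sum is over all balls. For $k\in\Z$, let $D_k$ be the set of $t\in D$ with $p^{k-1/2}<|D|w(t)\leq p^{k+1/2}$, and put
\begin{equation*}
m_k(D)=\int_{D_k}w,\qquad y_k(D)=|D|^{\beta-1}\int_{D_k}w^\beta=\int_{D_k}(|D|w)^{-\alpha/2}w.
\end{equation*}
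Given $k$ and a point $t$ with $w(t)>0$, there is exactly one ball $D$ with $t\in D_k$. Hence $\sum_Dm_k(D)=1$ for each $k$. Also, $y_k(D)\leq m_k(D)^\beta$ by H\"older's inequality.

For $k\geq1$, we use $y_k(D)\leq p^{-(k-1/2)\alpha/2}m_k(D)$. For $k\leq-1$, we use $y_k(D)^2\leq m_k(D)^{2-\alpha}$ and $m_k(D)\leq p^{k+1/2}$. For $k=0$, we use $y_0(D)^2\leq y_*^{2-1/\beta}m_0(D)$. These give
\begin{equation*}
\sum_Dy_k(D)^2\leq\begin{dcases}
p^{-(k-1/2)\alpha}&\text{if $k\geq1$,}\\
y_*^{(1-\alpha)/\beta}&\text{if $k=0$,}\\
p^{-(|k|-1/2)(1-\alpha)}&\text{if $k\leq-1$.}
\end{dcases}
\end{equation*}
Since $y=\sum_ky_k$, Minkowski's inequality shows that
\begin{equation*}
\mathcal B(w)^{1/2}\leq y_*^{(1-\alpha)/(2\beta)}+O(p^{-c})
\end{equation*}
for some $c=c(\alpha)>0$. This proves both upper bounds.

If $\mathcal B(w)\geq1-o(1)$, then some ball $D$ has $y(D)\geq1-o(1)$. With $v=|D|^{-1}1_D$, this reads $\int w^\beta v^{1-\beta}\geq1-o(1)$. By (F2), $w^\beta$ is within $o(1)$ of $v^\beta$ in $L^{1/\beta}$, and then $\norm{w-v}_1=o(1)$ by (F1).
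\end{proof}

The second lemma produces the exact constant.

\begin{lem}\label{packing}
Let $\kappa\geq1$. Suppose that a measurable function $w:\Q_p\to[0,\infty)$ attains a maximum $W>0$, and that $w(t)w(u)|t-u|^2\leq1$ for all $t,u$. Then
\begin{equation*}
W^{1-\kappa}\int w^\kappa\leq1+\frac{1-1/p}{p^{2\kappa-1}-1}.
\end{equation*}
\end{lem}

\begin{proof}
After a translation, $w(0)=W$, and so $w(t)\leq W\min\{1,(W|t|)^{-2}\}$. Choose $j\in\Z$ such that $x=Wp^j$ lies in $(1/p,1]$. Integrating over the ball $|t|\leq p^j$ and the spheres $|t|=p^{j+i}$, we get
\begin{equation*}
W^{1-\kappa}\int w^\kappa\leq x+\Big(1-\frac1p\Big)\sum_{i\geq1}(xp^i)^{1-2\kappa}.
\end{equation*}
The right side is convex in $x$, and it equals the claimed bound at both $x=1/p$ and $x=1$.
\end{proof}

\section{Near-Extremizers}\label{sec: near}

In this section, we show that near-extremizers are close to flat functions. We begin with $s=2$.

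\begin{prop}\label{near two}
We have $A_2(p)\ll1$ and $A_2(p)\leq1+o(1)$. Suppose that $f$ is a test function with $\norm{f}_2=1$ and $\norm{Uf}_{q_0}\geq1-o(1)$. Then the following hold.
\begin{enumerate}
\item[(a)] There is a ball $D$ such that $\int\big|\norm{U_tf}_{q_0}^{q_0}-|D|^{-1}1_D(t)\big|\,dt=o(1)$.
\item[(b)] There is a flat function $\phi$ with $\norm{\phi}_2=1$ and $\norm{f-\phi}_2=o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, write $q=q_0$, and put
\begin{equation*}
\alpha=\frac2q=d\Big(\frac12-\frac1q\Big),\qquad\beta=1-\frac\alpha2=\frac1{q'}.
\end{equation*}
Let $f$ be any test function with $\norm{f}_2=1$. Define
\begin{equation*}
a(t)=\norm{U_tf}_q,\qquad I=\int a(t)^q\,dt,\qquad g_t=|U_tf|^{q-2}U_tf,\qquad h_t=U_t^{-1}g_t.
\end{equation*}
The functions $a(t)^q$ and $\norm{h_t}_2$ are locally constant, and they are $O_f(|t|^{-2})$ by \eqref{dispersive}. Thus $I$ is finite and $\int h_t\,dt$ converges in $L^2$. We have $\langle h_t,f\rangle=a(t)^q$ and $\norm{g_t}_{q'}=a(t)^{q-1}$. For good $p$, the Cauchy--Schwarz inequality and \eqref{dispersive} give
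\begin{equation}\label{chain}
\begin{split}
I^2\leq\norm[\Big]{\int h_t\,dt}_2^2&\leq\iint|\langle V_{u-t}g_t,g_u\rangle|\,dt\,du\\
&\leq\iint\frac{a(t)^{q-1}a(u)^{q-1}}{|t-u|^\alpha}\,dt\,du=I^{2\beta}\mathcal B(a^q/I).
\end{split}
\end{equation}
Hence $I^\alpha\leq\mathcal B(a^q/I)$. For the other primes, this holds up to a constant. Lemma \ref{HLS} now gives both bounds for $A_2(p)$.

From now on, assume $I\geq1-o(1)$. Then $I=1+o(1)$ and $\mathcal B(a^q/I)=1+o(1)$, so (a) follows from Lemma \ref{HLS}.

We turn to (b). The two double integrals in \eqref{chain} differ by $o(1)$, and the second integrand dominates the first pointwise. By (a), all but a proportion $o(1)$ of the pairs $(t,u)\in D\times D$ satisfy
\begin{equation}\label{good pair}
|t-u|=|D|,\qquad a(t)^q=\frac{1+o(1)}{|D|},\qquad a(u)^q=\frac{1+o(1)}{|D|}.
\end{equation}
For these pairs, the second integrand is $(1+o(1))|D|^{-2}$, because $\alpha+2\beta=2$. By Markov's inequality, we can therefore fix a pair satisfying \eqref{good pair} and
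\begin{equation}\label{pairing}
|D|^\alpha|\langle V_{u-t}G_t,G_u\rangle|\geq1-o(1),
\end{equation}
where $G_t=g_t/\norm{g_t}_{q'}$ and $G_u=g_u/\norm{g_u}_{q'}$.

Write $\psi=\psi_{u-t}$. By \eqref{dispersive} and \eqref{pairing}, we have $\norm{\widehat{\psi G_t}}_q\geq1-o(1)$. Proposition \ref{HY} provides a function $g$ with $\norm{g}_{q'}=1$ and $\norm{G_t-g}_{q'}=o(1)$, such that $\psi g$ is a multiple of a character restricted to a coset of a compact open subgroup. Let $m$ be the measure of this coset. By \eqref{weil}, the function $|D|^\alpha V_{u-t}g$ has $L^q$ norm $1$, and it has constant modulus on its support $Y$, where
\begin{equation*}
|Y|=|D|^d/m.
\end{equation*}
By \eqref{dispersive}, we may replace $G_t$ by $g$ in \eqref{pairing}. Then (F2) shows that $|G_u|$ is within $o(1)$ of $|Y|^{-1/q'}1_Y$ in $L^{q'}$. Applying (F1), we obtain
\begin{equation*}
\norm[\Big]{\frac{U_tf}{a(t)}-\frac{g}{\norm{g}_q}}_q=o(1),\qquad\norm[\Big]{\frac{|U_uf|}{a(u)}-\frac{1_Y}{|Y|^{1/q}}}_q=o(1).
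\end{equation*}
It follows that
\begin{align*}
\Big\langle U_tf,\frac{g}{\norm{g}_2}\Big\rangle&=(1+o(1))\,a(t)m^{1/2-1/q},\\
\Big\langle|U_uf|,\frac{1_Y}{|Y|^{1/2}}\Big\rangle&=(1+o(1))\,a(u)|Y|^{1/2-1/q}.
\end{align*}
Both left sides are inner products of unit vectors in $L^2$. By \eqref{good pair}, their product is
\begin{equation*}
(1+o(1))|D|^{-2/q}|D|^{d(1/2-1/q)}=1+o(1).
\end{equation*}
Hence each of them is $1+o(1)$. So $f$ is within $o(1)$ in $L^2$ of $\phi=U_t^{-1}g/\norm{g}_2$, which is flat by Lemma \ref{flat examples}.
\end{proof}

The other exponents are handled by examining near equality in the Riesz--Thorin theorem.

\begin{prop}\label{near s}
Let $1<s\leq2$ and $q=(d+2)s'/d$. Suppose that $f$ is a test function with $\norm{f}_s=1$ and $\norm{Uf}_q\geq1-o(1)$. Then there is a flat function $\phi$ such that
\begin{equation*}
\norm{\phi}_2=1,\qquad\norm{U\phi}_{q_0}\geq1-o(1),\qquad\norm[\Big]{f-\frac{\phi}{\norm{\phi}_s}}_s=o(1).
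\end{equation*}
\end{prop}

\begin{proof}
The case $s=2$ follows from Proposition \ref{near two}, so let $s<2$. Choose a test function $h$ on $\Q_p^{d+1}$ with $\norm{h}_{q'}=1$ and $|\int(Uf)h|\geq1-o(1)$. For $0\leq\re z\leq1$, put
\begin{equation*}
f_z=|f|^{s(1-z/2)}\sgn f,\qquad h_z=|h|^{q'(1-z/q_0)}\sgn h,\qquad F(z)=\int(Uf_z)h_z.
\end{equation*}
The function $F$ is holomorphic and bounded on this strip, and $|F(2/s')|\geq1-o(1)$. On $\re z=0$ we have $|F(z)|\leq1$. On $\re z=1$ we have $\norm{f_z}_2=1$ and
\begin{equation*}
|F(z)|\leq\norm{Uf_z}_{q_0}\leq1+o(1).
\end{equation*}
Seen from $2/s'$, the segment $\{1+iy:|y|\leq1\}$ has a positive harmonic measure that depends only on $s$. Since $|F|$ is subharmonic, there is $y\in[-1,1]$ with $\norm{Uf_{1+iy}}_{q_0}\geq1-o(1)$.

By Proposition \ref{near two}, there is a flat function $\phi$ with $\norm{\phi}_2=1$ and $\norm{f_{1+iy}-\phi}_2=o(1)$. In particular, $\norm{U\phi}_{q_0}\geq1-o(1)$. The map $\zeta\mapsto\zeta|\zeta|^{iy}$ is $2$-Lipschitz on $\C$. It sends $f_{1+iy}$ to $f_1$, and it multiplies $\phi$ by a unimodular constant. After rotating $\phi$, we therefore have $\norm{f_1-\phi}_2=o(1)$. The Mazur map from $L^2$ to $L^s$ sends $f_1$ to $f$ and $\phi$ to $\phi/\norm{\phi}_s$, so (F1) finishes the proof.
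\end{proof}

\section{Sharp Restriction Estimates over $\Q_p$}\label{sec: sharp}

Throughout this section, $p$ is good, $1<s\leq2$ and $q=(d+2)s'/d$. Put $\kappa=d(q-2)/4$. Then $\kappa\geq1$, with equality only for $s=2$, and $2\kappa-1=dq/2-d-1$. So the bound in Lemma \ref{packing} is $S_p(q)$.

Let $\phi$ be flat, with $\norm{\phi}_2=1$. We attach the following objects to it.
\begin{itemize}
\item $\Phi=\phi/\norm{\phi}_s$ is its normalization in $L^s$.
\item $M$ is the measure of the support of $\phi$, and $m_t$ is the measure of the support $Y_t$ of $U_t\phi$.
\item $w(t)=m_t^{-2/d}=\norm{U_t\phi}_{q_0}^{q_0}$, and $\omega(t)=M^{-2/d}w(t)$.
\item $P_t=U_t^{-1}1_{Y_t}U_t$ and $\Pi g=\langle g,\phi\rangle\phi$. These are orthogonal projections on $L^2$, and $P_t\Pi=\Pi P_t=\Pi$.
\end{itemize}
Since $m_t^{-1/2}=\norm{U_t\phi}_\infty\leq\norm{\phi}_1=M^{1/2}$, we have $\omega\leq1$. Since $\norm{\phi}_s\norm{\phi}_{s'}=1$, the operator $\Pi$ is a contraction on $L^s$. Using $\norm{U_t\phi}_q^q=w(t)^\kappa$ and $\norm{\phi}_s^q=M^{2(\kappa-1)/d}$, we find that
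\begin{equation}\label{flat formulas}
\norm{U_t\Phi}_q^q=w(t)\omega(t)^{\kappa-1},\qquad|U_t\Phi|^{q-2}=\norm{\phi}_s^2\,w(t)\omega(t)^{\kappa-1}1_{Y_t}.
\end{equation}

We first prove the sharp inequality for flat functions.

\begin{prop}\label{flat bound}
We have $\int w\leq1+1/p$ and $\norm{U\Phi}_q^q\leq S_p(q)$. Equality holds when $\phi=1_{\Z_p^d}$.
\end{prop}

\begin{proof}
Taking $r=\infty$ in \eqref{dispersive} gives $m_u^{-1/2}\leq|t-u|^{-d/2}m_t^{1/2}$, which is the inequality $w(t)w(u)|t-u|^2\leq1$. In particular, the locally constant function $w$ tends to zero at infinity, so it attains a maximum $W$. As $W\leq M^{2/d}$, we have $\omega\leq w/W$. Both bounds now follow from Lemma \ref{packing} and \eqref{flat formulas}.

If $\phi=1_{\Z_p^d}$, then $U_t\phi=1_{\Z_p^d}$ for $|t|\leq1$, while \eqref{weil} gives $|U_t\phi|=|t|^{-d/2}1_{t\Z_p^d}$ for $|t|>1$. Thus $w(t)=\omega(t)=\min\{1,|t|^{-2}\}$, which gives equality in Lemma \ref{packing}.
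\end{proof}

The next proposition controls the second variation at a nearly extremal flat function.

\begin{prop}\label{second variation}
Suppose that $\norm{U\phi}_{q_0}\geq1-o(1)$ and $\norm{U\Phi}_q\geq1-o(1)$. Then
\begin{equation*}
\iint|U\Phi|^{q-2}|Ub|^2\,d\xi\,dt\leq o(1)\norm{b}_s^2
\end{equation*}
uniformly over test functions $b$ with $\Pi b=0$.
\end{prop}

\begin{proof}
Write $R_t=P_t-\Pi$, which is again an orthogonal projection. We claim that
\begin{equation}\label{L2 small}
\int w(t)\norm{R_tg}_2^2\,dt\leq o(1)\norm{g}_2^2
\end{equation}
for all $g\in L^2$. As in Donoho and Stark \cite{DS}, we compute a Hilbert--Schmidt norm. The kernel of $V_{t-u}$ has constant modulus $|t-u|^{-d/2}$, so $\norm{P_tP_u}_{\mathrm{HS}}^2=m_tm_u|t-u|^{-d}$. The decomposition $P_tP_u=\Pi+R_tR_u$ is orthogonal for this norm. Hence
\begin{equation*}
\norm{R_tR_u}_{\mathrm{HS}}^2=\big(w(t)w(u)|t-u|^2\big)^{-d/2}-1.
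\end{equation*}
Apply Proposition \ref{near two}(a) to $\phi$. It shows that the right side is $o(1)$ outside a set of pairs of measure $o(1)$ for $w(t)w(u)\,dt\,du$. For every pair, the operator norm of $R_tR_u$ is at most $1$. Therefore
\begin{equation*}
\norm[\Big]{\int w(t)R_t\,dt}_{2\to2}^2\leq\iint w(t)w(u)\norm{R_tR_u}_{2\to2}\,dt\,du=o(1),
\end{equation*}
and \eqref{L2 small} follows.

Since $\Pi b=0$, we have $P_tb=R_tb$. By \eqref{flat formulas}, every measurable $T\subseteq\Q_p$ then satisfies
\begin{equation}\label{on T}
\int_T\int|U\Phi|^{q-2}|Ub|^2\,d\xi\,dt\leq\norm{\phi}_s^2\int_Tw(t)\norm{R_tb}_2^2\,dt.
\end{equation}
For $s=2$, we take $T=\Q_p$ and are done.

Let $s<2$, so that $\kappa>1$, and take $T=\{t:\omega(t)\geq1/2\}$. For $t\in T$, we have
\begin{equation*}
\norm{R_tg}_2\leq\norm{P_tg}_2\leq m_t^{1/2}\norm{g}_1\leq2^{d/4}M^{-1/2}\norm{g}_1.
\end{equation*}
Regard $g\mapsto(R_tg)_{t\in T}$ as a map into $L^2(T\times\Q_p^d,w(t)\,dt\,dx)$. Its norm is $O(M^{-1/2})$ on $L^1$, and $o(1)$ on $L^2$ by \eqref{L2 small}. By interpolation, its norm on $L^s$ is $o(1)M^{1/2-1/s}=o(1)\norm{\phi}_s^{-1}$. So the right side of \eqref{on T} is $o(1)\norm{b}_s^2$.

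It remains to treat the complement of $T$. By \eqref{flat formulas} and Proposition \ref{flat bound},
\begin{equation*}
(1-2^{1-\kappa})\int_{T^c}w\leq\int w(1-\omega^{\kappa-1})\leq1+\frac1p-\norm{U\Phi}_q^q\leq o(1).
\end{equation*}
Hence $\int_{T^c}\norm{U_t\Phi}_q^q\,dt=o(1)$. By H\"older's inequality, the contribution of $T^c$ is $o(1)\norm{Ub}_q^2$. This is $o(1)\norm{b}_s^2$, because $A_s(p)\ll1$ by \eqref{interpolation} and Proposition \ref{near two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The equality for $1_{\Z_p^d}$ is part of Proposition \ref{flat bound}. Suppose that the inequality fails for infinitely many primes. For each of them, choose a test function $f$ with
\begin{equation*}
\norm{f}_s=1,\qquad\norm{Uf}_q^q>S_p(q)\geq1.
\end{equation*}
Let $\phi$ be given by Proposition \ref{near s}, and put $J=\norm{U\Phi}_q^q$. Since $\norm{f-\Phi}_s=o(1)$ and $A_s(p)\ll1$, we have $J\geq1-o(1)$. Proposition \ref{flat bound} gives $J\leq S_p(q)$.

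Write $f=c\Phi+b$, where $c\Phi=\Pi f$. Then $\Pi b=0$ and $\norm{b}_s\leq2\norm{f-\Phi}_s=o(1)$. Since $\Pi$ is a contraction on $L^s$, we have $\norm{c\Phi+b/2}_s\geq|c|$. Applying (F3) with $g=c\Phi+b/2$ and $h=b/2$, we get
\begin{equation}\label{loss}
|c|^2\leq1-\frac{s-1}{2}\norm{b}_s^2.
\end{equation}

As $q>2$, Taylor's theorem gives
\begin{equation*}
|z+\zeta|^q\leq|z|^q+q|z|^{q-2}\re(\bar z\zeta)+O\big(|z|^{q-2}|\zeta|^2+|\zeta|^q\big)
\end{equation*}
for all $z,\zeta\in\C$. We take $z=cU\Phi$ and $\zeta=Ub$, and integrate. For each $t$, the function $|U_t\Phi|$ is constant on its support, so the linear term integrates over $\xi$ to the real part of a multiple of
\begin{equation*}
\langle U_tb,U_t\phi\rangle=\langle b,\phi\rangle=0.
\end{equation*}
The quadratic term contributes $o(1)\norm{b}_s^2$ by Proposition \ref{second variation}. The last term contributes $O(\norm{b}_s^q)=o(1)\norm{b}_s^2$. Using \eqref{loss} and $|c|^q\leq|c|^2$, we conclude that
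\begin{equation*}
\norm{Uf}_q^q\leq J-\Big(\frac{s-1}{2}-o(1)\Big)\norm{b}_s^2\leq S_p(q)
\end{equation*}
for large $p$. This contradicts the choice of $f$.
\end{proof}

\section{Extensions to All Moduli}\label{sec: moduli}

We now return to $\Z/N$. The following lemma is the counterpart for the paraboloid of the multiplicativity lemma in \cite[Section 3]{Lim}.

\begin{lem}\label{multiplicativity}
Let $N_1,N_2$ be coprime. Then $C_{s,q}(N_1N_2)\geq C_{s,q}(N_1)C_{s,q}(N_2)$, with equality if $s\leq q$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $E_{N_1N_2}$ is the tensor product of $E_{N_1}$ and $E_{N_2}$, once the frequencies in each factor are multiplied by a unit. Testing on product functions gives the inequality. If $s\leq q$, then Minkowski's integral inequality gives
\begin{equation*}
\begin{split}
\norm{E_{N_2}E_{N_1}f}_{\ell^q}&\leq C_{s,q}(N_2)\norm[\big]{\norm{E_{N_1}f}_{L^s(x_2)}}_{\ell^q(\xi_1,t_1)}\\
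&\leq C_{s,q}(N_2)\norm[\big]{\norm{E_{N_1}f}_{\ell^q(\xi_1,t_1)}}_{L^s(x_2)}\leq C_{s,q}(N_1)C_{s,q}(N_2)\norm{f}_{L^s}.\qedhere
\end{split}
\end{equation*}
\end{proof}

\begin{prop}\label{global}
Let $1<s\leq2$ and $q=(d+2)s'/d$. For all $N\geq1$, we have
\begin{equation*}
C_{s,q}(N)^q\ll\prod_{p\mid N}S_p(q).
\end{equation*}
\end{prop}

\begin{proof}
Lift a function $f$ on $(\Z/p^k)^d$ to $\Z_p^d$ and extend it by zero. This preserves the $L^s$ norm. The function $Uf$ is constant on cosets of $\Z_p^{d+1}$, each of which has measure $1$. Its values on the cosets inside $p^{-k}\Z_p^{d+1}$ are the values of $E_{p^k}f$. Hence $C_{s,q}(p^k)\leq A_s(p)$.

Now apply Lemma \ref{multiplicativity}. For large $p$, Theorem \ref{local} gives $A_s(p)^q=S_p(q)$. For the finitely many remaining primes, we use $A_s(p)\ll1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{endpoint}]
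Suppose that $q\geq q_0$ and $q\geq(d+2)s'/d$. Define $s_1$ by $q=(d+2)s_1'/d$. Then $1<s_1\leq\min\{s,2\}$, so H\"older's inequality and Proposition \ref{global} give
\begin{equation*}
C_{s,q}(N)^q\leq C_{s_1,q}(N)^q\ll\prod_{p\mid N}S_p(q).
\end{equation*}
If $q>q_0$, then $dq/2-d-1>1$, and the product of $S_p(q)$ over all primes converges. If $q=q_0$, then the right side is $\prod_{p\mid N}(1+1/p)\leq N/\varphi(N)$.
\end{proof}

\section{Counterexamples}\label{sec: examples}

The lower bounds come from the constant function and from Knapp's example, whose form modulo $N$ is discussed in \cite{HW}.

\begin{prop}\label{examples}
Let $1\leq s\leq\infty$ and $1\leq q<\infty$.
\begin{enumerate}
\item[(a)] For every integer $K\geq1$, we have $C_{s,q}(K^2)\geq K^{(d+2)/q-d/s'}$.
\item[(b)] For every $N\geq1$, we have
\begin{equation*}
C_{s,q}(N)^q\geq\prod_{\substack{p\mid N\\ p\text{ good}}}\big(1+(p-1)p^{d-dq/2}\big).
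\end{equation*}
\item[(c)] If $q<q_0$ and $\theta=\min\{1,d(q_0-q)/2\}$, then $\log C_{s,q}(N)\gg(\log N)^\theta/\log\log N$ for infinitely many $N$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $f$ be the indicator function of $\{x:x\equiv0\bmod K\}$. Its $L^s$ norm is $K^{-d/s}$. We have $E_{K^2}f(\xi,t)=K^{-d}$ at each of the $K^{d+2}$ points with $\xi\equiv0\bmod K$.

For (b), we always have $C_{s,q}\geq1$, so by Lemma \ref{multiplicativity} it is enough to treat $N=p^k$ with $p$ good. Take $f=1$. Then $E_Nf(0,0)=1$. At the $(p-1)p^d$ points $p^{k-1}(\xi,t)$ with $p\nmid t$, the value of $E_Nf$ is a normalized Gauss sum of modulus $p^{-d/2}$.

For (c), let $N$ be the product of the good primes up to $x$, so that $\log N\asymp x$. The logarithm of each factor in (b) is $\gg p^{\theta-1}$, and the sum of these terms is $\gg x^\theta/\log x$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{endpoint}]
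If $q<(d+2)s'/d$, then $C_{s,q}(N)$ is unbounded by Proposition \ref{examples}(a). If $q\leq q_0$, then $d-dq/2\geq-2$, and Proposition \ref{examples}(b) gives
\begin{equation*}
C_{s,q}(N)^q\geq\prod_{\substack{p\mid N\\ p\text{ good}}}\Big(1+\frac1p-\frac1{p^2}\Big)\gg\frac{N}{\varphi(N)}.
\end{equation*}
The maximal order of $N/\varphi(N)$ is a constant multiple of $\log\log N$. This completes the proofs of both theorems.
\end{proof}

\appendix
\section{Proof of Proposition \ref{HY}}\label{appendix}

We use the case $k=2$ of the theorem of Eisner and Tao \cite{ET} on near-extremizers of the Gowers norm $U^k$, which builds on work of Fournier \cite{Fournier}. Recall that $\norm{g}_{U^2}=\norm{\widehat g}_4$.

\begin{thm}[Eisner--Tao]\label{ET}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $G$ be any finite abelian group with a Haar measure, and give $\widehat G$ the dual measure. If $\norm{g}_{4/3}=1$ and $\norm{\widehat g}_4\geq1-\delta$, then $g$ is within $\epsilon$ in $L^{4/3}$ of a function of norm $1$ that is a constant multiple of a character restricted to a coset of a subgroup.
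\end{thm}

The ratio $\norm{\widehat g}_4/\norm{g}_{4/3}$ does not depend on the normalization of Haar measure. Every test function on $\Q_p^d$ comes from a function on a finite group $p^{-k}\Z_p^d/p^k\Z_p^d$. So Theorem \ref{ET} applies to test functions, uniformly in $p$.

\begin{proof}[Proof of Proposition \ref{HY}]
Choose a test function $h$ with $\norm{h}_{q'}=1$ and $\int\widehat gh=\norm{\widehat g}_q$. For $1/2<\re z<1$, put
\begin{equation*}
g_z=|g|^{q'z}\sgn g,\qquad h_z=|h|^{q'z}\sgn h,\qquad F(z)=\int\widehat{g_z}h_z.
\end{equation*}
Both $g_z$ and $h_z$ have norm $1$ in $L^{1/\re z}$, so $|F(z)|\leq1$ by the Hausdorff--Young inequality. Thus $1-\re F$ is a nonnegative harmonic function on the strip, and its value at $1/q'$ is at most $\delta$. Harnack's inequality gives
\begin{equation*}
\norm{\widehat{g_{3/4}}}_4\geq\re F(3/4)\geq1-O_q(\delta).
\end{equation*}
Apply Theorem \ref{ET} to $g_{3/4}$, and then apply the Mazur map from $L^{4/3}$ to $L^{q'}$. This map sends $g_{3/4}$ to $g$, and it preserves the class of multiples of characters restricted to cosets. By (F1), the proposition follows once $\delta$ is small enough in terms of $q$ and $\epsilon$.
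\end{proof}

\end{document}
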